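\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\let\e=\varepsilon
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examp}{Example}

\begin{document}

\title[Monge's problem for Lorentzian cost functions]{A short solution of
Monge's problem for Lorentzian cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Suhr's theorem on the existence and uniqueness of
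optimal transport maps to achronal targets in globally hyperbolic
Lorentz-Finsler manifolds. His H\"older estimate for the directions of
transport is obtained on the way. Both results are reduced to the
disjointness of certain Euclidean balls in a chart. The proof does not
distinguish timelike from lightlike transport, and it needs less than
absolute continuity of the initial measure.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with transporting one measure on a spacetime to
another so that the mean proper time is maximal. The cost is infinite
outside the causal relation and has infinite slope at its boundary. Mass may
be forced to travel along light rays, and the dual problem may have no
solution \cite{KS}. Hence an optimal map cannot in general be found by
differentiating a Kantorovich potential.

The problem goes back to Brenier \cite{Br}. Bertrand and Puel \cite{BP}
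solved it for relativistic costs, which include transport between parallel
hyperplanes of Minkowski space. Suhr \cite[Theorems 2.12 and 2.13]{Su} solved
it in every globally hyperbolic Lorentz-Finsler manifold: the optimal
coupling is unique and induced by a map if the target is achronal and the
source is absolutely continuous, either on a spacelike hypersurface or on the
whole spacetime. For the second kind of source Kell and Suhr \cite{KS} gave
another proof, based on non-branching and a measure contraction estimate. For
uniqueness it still uses a proposition of \cite{Su}. The recent constructions
of optimal maps by needle decomposition \cite{Ak,AM} reach other spaces and
costs, but their hypotheses exclude lightlike transport.

We prove both cases of Suhr's theorem, together with his intermediate
regularity theorem \cite[Theorem 2.10]{Su}, from one observation. Let $z$ be
an interior point of a causal geodesic from $x$ to $y$. In a chart there are
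two balls touching at $z$ such that moving $z$ into the first lengthens the
way from $x$, and moving $z$ into the second lengthens the way to $y$. Take
two geodesics used by an optimal coupling. If the first ball of each met the
second ball of the other, exchanging the endpoints would be an improvement.
So two of the balls are disjoint, and the parallelogram law turns this into
the H\"older estimate. Since all four pieces become longer, no gain has to be
weighed against a loss. This is why the infinite slope of the cost does no
harm.

The argument replaces the apparatus of \cite[Sections 3.3--3.5]{Su}. It uses
no reduced Lagrangian, no Hessian bounds at the light cone, no regularity of
the exponential map at the zero section, no quantitative shortening lemma
and no density points. The Monge problem is solved without dynamical
couplings. From Lorentz-Finsler geometry we quote only the basic facts (F1)
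and (F2) below. The criterion for the existence of causal couplings and the
Lipschitz estimate away from the light cone in \cite{Su} are separate matters
and are not treated here.

Several ideas are borrowed. Estimating directions by an exchange of endpoints
is due to Mather \cite{Ma}; see \cite{BB} for its use in optimal transport.
That balls touching a set from both sides force its normal to be Lipschitz is
classical \cite{Fe}, and related arguments are used for transport rays in
\cite{CFM} and for horizons in \cite{CDGH}. From \cite{Su} we keep the two
ways in which mass can split, the idea of excluding the first by a crossing
near the initial point, and the idea of excluding the second by a Lipschitz
estimate. The density argument, which \cite{Su} takes from Champion and
De~Pascale, is replaced by the standard cone criterion for rectifiability,
cf.\ \cite[Chapter 15]{Mat}. The resulting hypothesis on the source is of the
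type known from \cite{GM}.

The statements are in Section \ref{results} and the proofs in Section
\ref{proofs}.

\section{The results}\label{results}

The setting is that of \cite{Su}. Let $M$ be a connected smooth manifold of
dimension $m\ge2$ with a complete Riemannian metric $h$. The distances which
$h$ induces on $M$, on $TM$ and on the projective tangent bundle $PTM$ are
written $\dist$. Let $\LL\colon TM\to\R$ be continuous and positively
homogeneous of degree two. Off the zero section it is assumed to be smooth,
with nondegenerate fiber Hessian of index $m-1$. Fix a \emph{causal
structure} $\cC$, i.e.\ the closure of a component of $\{\LL>0\}$ whose
fibers $\cC_x$ are convex cones with nonempty interior.

An absolutely continuous curve is \emph{causal} if its tangents lie in $\cC$.
Its \emph{length} is $\int\sqrt{\LL(\dot\gamma)}\,dt$. Let $J^+$ be the set
of pairs $(x,y)$ such that a causal curve, possibly constant, runs from $x$
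to $y$. Let $\ell(x,y)$ be the supremum of the lengths of these curves, with
$\ell=-\infty$ off $J^+$. Concatenation gives
$\ell(x,y)\ge\ell(x,q)+\ell(q,y)$. The cost function is $c_L:=-\ell$.

Throughout, $M$ is \emph{globally hyperbolic}: there are no nonconstant
closed causal curves, and the sets $\{q\mid (x,q),(q,y)\in J^+\}$ are
compact. As in \cite{Su} we fix a smooth function $\tau\colon M\to\R$,
provided by \cite{BS}, with
\begin{equation}\label{steep}
d\tau(v)\ge\max\{\sqrt{\LL(v)},|v|_h\}\quad\text{for all }v\in\cC .
\end{equation}

\emph{Geodesics} are the solutions of the Euler-Lagrange equation of $\LL$
off the zero section. They form a smooth local flow which preserves $\LL$,
and $\gamma_v$ denotes the inextendible geodesic with $\dot\gamma_v(0)=v$.
Off the zero section $\partial_v\LL=(\partial_v^2\LL)v\ne0$. Hence
$\{v\ne0\mid\LL(v)\ge0\}$ is a manifold with boundary, and the nonzero
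vectors of $\cC$ form one of its components. In particular they are invariant
under the flow, and near each of them $\LL\ge0$ holds only on $\cC$. We use
the following Finsler versions of standard facts.
\begin{itemize}
\item[(F1)] The set $J^+$ is closed \cite{Mi4}. The function $\max\{\ell,0\}$
is finite and continuous, and for $(x,y)\in J^+$ with $x\ne y$ there is a
causal geodesic of length $\ell(x,y)$ from $x$ to $y$
\cite[Propositions 6.8 and 6.9]{Mi3}. Every causal curve from $x$ to $y$ of
this length is a reparameterized geodesic \cite[Theorem 6]{Mi2}.
\item[(F2)] If $v,w\in\cC_x$ are linearly independent, then
$\partial_v\LL(v)\,w>2\sqrt{\LL(v)\LL(w)}$. This is the reverse
Cauchy-Schwarz inequality \cite{Mi1}.
\end{itemize}

Let $\mathcal P^+_\tau(M)$ be the set of pairs $(\mu,\nu)$ of Borel
probability measures with $\tau\in L^1(\mu)\cap L^1(\nu)$ which have a
coupling concentrated on $J^+$. A coupling $\pi$ is \emph{optimal} if it
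minimizes $\int c_L\,d\pi$. By (F1) the cost is lower semicontinuous, and
$c_L(x,y)\ge\tau(x)-\tau(y)$ by \eqref{steep}. Under these two conditions an
optimal coupling exists \cite[Theorem 4.1]{Vi}. Its cost is finite, so its
support lies in $J^+$.

\begin{definition}
A \emph{segment} is a nonconstant causal geodesic on a compact interval. Its
\emph{direction} at a point is its tangent there, rescaled to lie in
$\cD:=\{v\in\cC\mid d\tau(v)=1\}$. A segment from $x$ to $y$ \emph{passes
through $z$ with margin $\rho\in(0,1]$} if it contains $z$ and
$$\tau(z)-\tau(x)\ge\rho,\qquad \tau(y)-\tau(z)\ge\rho .$$
It is a \emph{ray} of a coupling $\pi$ if $(x,y)\in\supp\pi$ and its length
is $\ell(x,y)$.
\end{definition}

\begin{theorem}\label{holder}
For every compact $K\subset M$ there is $C<\infty$ with the following
property. Let $\pi$ be an optimal coupling of
$(\mu,\nu)\in\mathcal P^+_\tau(M)$. If two rays of $\pi$ pass through
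$z_1,z_2\in K$ with margin $\rho$ and directions $v_1,v_2$, then
$$\dist(v_1,v_2)^2\le \frac C\rho\,\dist(z_1,z_2).$$
\end{theorem}

Let $\Gamma$ be the space of causal curves $\gamma\colon[0,1]\to M$ of length
$\ell(\gamma(0),\gamma(1))$ with $\tau\circ\gamma$ affine, equipped with the
uniform topology. A probability measure $\Pi$ on $\Gamma$ is a
\emph{dynamical optimal coupling} if its image under
$\gamma\mapsto(\gamma(0),\gamma(1))$ is an optimal coupling. Theorem
\ref{holder} contains the intermediate regularity theorem
\cite[Theorem 2.10]{Su}.

\begin{cor}\label{interm}
Let $(\mu,\nu)\in\mathcal P^+_\tau(M)$ have disjoint supports and let $\Pi$
be a dynamical optimal coupling of $\mu$ and $\nu$. Then the projection
$PTM\to M$ is injective on
$\{[\dot\gamma(t)]\mid\gamma\in\supp\Pi,\ 0<t<1\}$. For every compact
$K\subset M$ and every $\e>0$ its inverse is $\frac12$-H\"older continuous on
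$$K\cap\{\gamma(t)\mid\gamma\in\supp\Pi,\ \e<t<1-\e\}.$$
If $K$ meets neither support, $\e=0$ is allowed.
\end{cor}

The proof in \cite{Su} establishes local H\"older continuity in the same
sense, with the parameter $t$ kept away from $0$ and $1$. At points of the
supports this restriction cannot be dropped.

\begin{examp}
In the Minkowski plane, with time as first coordinate, let $\mu$ have half of
its mass at $(-1,-1)$ and the other half spread uniformly over
$[0,1]\times\{0\}$. Let $\nu$ have equal masses at $(1,1)$ and $(2,0)$. No
point $(t,0)$ with $t>0$ can reach $(1,1)$. So the only coupling of finite
cost sends $(-1,-1)$ to $(1,1)$ and the rest to $(2,0)$. The direction of
transport is $[(1,1)]$ at the origin and $[(1,0)]$ at $(t,0)$ for $0<t<2$.
\end{examp}

We turn to the Monge problem. A set is \emph{achronal} if no timelike curve
meets it twice. It is \emph{$k$-rectifiable} if it is covered by countably
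many Lipschitz images of subsets of $\R^k$. For $x\in A\subset M$ let
$\Tan(A,x)\subset T_xM$ be the set of all limits $\lim(x_j-x)/\delta_j$,
taken in a chart, with $x_j\in A$ and $0<\delta_j\to0$. We call $A$
\emph{spacelike} if
$$\Tan(A,x)\cap(\cC_x\cup-\cC_x)=\{0\}\quad\text{for all }x\in A .$$

\begin{theorem}\label{monge}
Let $(\mu,\nu)\in\mathcal P^+_\tau(M)$ with $\nu$ concentrated on an achronal
set. Suppose that
\begin{itemize}
\item[(a)] $\mu$ vanishes on $(m-1)$-rectifiable sets, or
\item[(b)] $\mu$ is concentrated on a spacelike set and vanishes on
$(m-2)$-rectifiable sets.
\end{itemize}
Then $\mu$ and $\nu$ have exactly one optimal coupling, and it equals
$(\id,F)_\sharp\mu$ for a Borel map $F\colon M\to M$.
\end{theorem}

An absolutely continuous measure on $M$ satisfies (a). This gives
\cite[Theorem 2.13]{Su}. In \cite[Theorem 2.12]{Su}, $\mu$ is absolutely
continuous with respect to the $(m-1)$-dimensional measure on a locally
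uniformly spacelike hypersurface. Such a hypersurface is a locally Lipschitz
graph whose tangent spaces, where they exist, meet $\cC$ only in $0$. Its
points of differentiability form a spacelike set, which has full measure by
Rademacher's theorem. So (b) holds, and that theorem follows as well.

\section{The proofs}\label{proofs}

\subsection{Two balls}

In this subsection $K$ is a compact subset of a chart, and $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ are the Euclidean norm and product of the chart.
The part $\cD_K$ of $\cD$ over $K$ is compact by \eqref{steep}. To
$(z,v)\in\cD_K$ we assign the unit vector
$$n=n(z,v):=\frac{\partial_v\LL(z,v)}{|\partial_v\LL(z,v)|}.$$

\begin{lemma}\label{normal}
There is $C<\infty$ such that $|v_1-v_2|\le C(|z_1-z_2|+|n_1-n_2|)$ for all
$(z_i,v_i)\in\cD_K$, where $n_i=n(z_i,v_i)$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $(z,v)\mapsto(z,n)$ is an immersion
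of $\{d\tau=1\}$ and is injective on $\cD_K$. Put $g=\partial^2_v\LL(z,v)$,
so that $\partial_v\LL=gv$. A vector in the kernel of the differential has
the form $(0,u)$ with $d\tau(u)=0$ and $gu\in\R gv$. Then $u\in\R v$, and so
$u=0$.

If $n(z,v)=n(z,w)$, rescale $w$ so that $\partial_v\LL(v)=\partial_v\LL(w)$.
Euler's identity gives
$(\partial_v\LL(v)\,w)(\partial_v\LL(w)\,v)=4\LL(w)\LL(v)$. By (F2) the
vectors are proportional, so they define the same element of $\cD$.
\end{proof}

\begin{lemma}\label{balls}
There is $\kappa>0$ with the following property. Let a segment from $x$ to
$y$ pass through $z\in K$ with margin $\rho$ and direction $v$. Let $a$ and
$b$ be the lengths of its parts before and after $z$. Let $U^\pm$ be the open
Euclidean balls of radius $r:=\kappa\rho$ around $z\pm r\,n(z,v)$. Then
$$\ell(x,\cdot)>a\ \text{ on }U^+,\qquad \ell(\cdot,y)>b\ \text{ on }U^-.$$
\end{lemma}

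\begin{proof}
Choose $\e_0\in(0,\frac12]$ such that all geodesics with initial vector in
$\cD_K$ exist on $[-\e_0,\e_0]$, stay in the chart there and satisfy
$d\tau(\dot\gamma)\le2$. Their tangents form a compact set $Q$ of nonzero
vectors of $\cC$. Fix $\delta>0$ such that on the closed
$\delta$-neighborhood of $Q$ in the chart $\LL$ is smooth, and positive only
at points of $\cC$. The constants $C_1,C_2$ below depend only on these
choices.

Put $\e=\e_0\rho$ and $\gamma=\gamma_v|_{[-\e,\e]}$. Since $2\e\le\rho$, this
curve is part of the segment. Let $p(t)=\partial_v\LL(\gamma(t),\dot\gamma(t))$.
For $|w|<2r$ define
$$\xi(t):=\Big(1-\frac{|t|}\e\Big)
\Big(w+\frac{\langle p(0)-p(t),w\rangle}{|p(t)|^2}\,p(t)\Big).$$
Then $\xi(\pm\e)=0$, $\xi(0)=w$ and
$$\langle p(t),\xi(t)\rangle=\Big(1-\frac{|t|}\e\Big)\langle p(0),w\rangle,
\qquad |\xi|+|\dot\xi|\le C_1\frac{|w|}\e\le\frac{2C_1\kappa}{\e_0}.$$
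Take $\kappa$ so small that the last term is at most $\delta$, and let
$\eta=\gamma+\xi$. By the Euler-Lagrange equation, the linear term in the
Taylor expansion of $\LL(\eta,\dot\eta)$ at $(\gamma,\dot\gamma)$ is
$\langle\dot p,\xi\rangle+\langle p,\dot\xi\rangle
=\frac d{dt}\langle p,\xi\rangle$. Hence for $t\ne0$
\begin{equation}\label{taylor}
\LL(\eta,\dot\eta)-\LL(\gamma,\dot\gamma)\ge
-\sgn(t)\frac{\langle p(0),w\rangle}\e-C_2\frac{|w|^2}{\e^2}.
\end{equation}
The condition $z+w\in U^\pm$ means $\pm\langle n,w\rangle>|w|^2/(2r)$, that
is
$$\pm\frac{\langle p(0),w\rangle}\e>
\frac{\e_0|p(0)|}{2\kappa}\,\frac{|w|^2}{\e^2}.$$
Decrease $\kappa$ so that $2\kappa C_2\le\e_0\min_Q|\partial_v\LL|$. If
$z+w\in U^+$, the right side of \eqref{taylor} is then positive for $t<0$. So
$\eta|_{[-\e,0]}$ is a causal curve from $\gamma(-\e)$ to $z+w$ which is
strictly longer than $\gamma|_{[-\e,0]}$. This gives $\ell(x,z+w)>a$. If
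$z+w\in U^-$, the curve $\eta|_{[0,\e]}$ gives $\ell(z+w,y)>b$ in the same
way.
\end{proof}

Now let two segments pass through points of $K$ with margin $\rho$, and index
their data by $1$ and $2$. Concatenating at a common point of two balls, we
obtain for $\{i,j\}=\{1,2\}$
\begin{equation}\label{meet}
U_i^+\cap U_j^-\ne\emptyset\quad\Longrightarrow\quad
\ell(x_i,y_j)>a_i+b_j\ge0 .
\end{equation}
On the other hand, comparing the centers,
\begin{equation}\label{disjoint}
U_i^+\cap U_j^-=\emptyset\quad\Longrightarrow\quad
|z_i-z_j+r(n_1+n_2)|\ge2r .
\end{equation}

\subsection{Intermediate regularity}

We need the usual monotonicity of optimal couplings in the following form,
which holds on the entire support.

\begin{lemma}\label{swap}
Let $\pi$ be an optimal coupling of $(\mu,\nu)\in\mathcal P^+_\tau(M)$. If
$(x_1,y_1),(x_2,y_2)\in\supp\pi$ satisfy $\ell(x_1,y_2)>0$ and
$\ell(x_2,y_1)>0$, then
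$$\ell(x_1,y_2)+\ell(x_2,y_1)\le\ell(x_1,y_1)+\ell(x_2,y_2).$$
\end{lemma}

\begin{proof}
Otherwise, by (F1), the opposite strict inequality persists when the two
pairs vary in small neighborhoods $V_1,V_2$ in $J^+$. Let
$\pi_i=\pi|_{V_i}/\pi(V_i)$ have the marginals $\mu_i,\nu_i$. For small
$\e>0$,
$$\pi+\e(\mu_1\otimes\nu_2+\mu_2\otimes\nu_1-\pi_1-\pi_2)$$
is a coupling of $\mu$ and $\nu$. Integrating the strict inequality against
$\pi_1\otimes\pi_2$ shows that it costs less than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
The estimate is trivial when $\dist(z_1,z_2)$ is bounded away from zero. By a
finite covering we may therefore assume that $K$ is a compact coordinate
ball. By \eqref{meet} and Lemma \ref{swap}, one of the sets
$U_1^+\cap U_2^-$ and $U_2^+\cap U_1^-$ is empty, because
$\ell(x_i,y_i)=a_i+b_i$. So \eqref{disjoint} gives
$|n_1+n_2|\ge2-|z_1-z_2|/r$, and
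$$|n_1-n_2|^2=4-|n_1+n_2|^2\le4\,(2-|n_1+n_2|)
\le\frac{4|z_1-z_2|}{\kappa\rho}.$$
Since $|z_1-z_2|$ is bounded and $\rho\le1$, Lemma \ref{normal} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interm}]
The endpoint map is continuous and the supports are disjoint. So every
$\gamma\in\supp\Pi$ is a reparameterized ray of the induced optimal coupling.
Put $\Delta=\tau(\gamma(1))-\tau(\gamma(0))$. The ray passes through
$z=\gamma(t)$ with margin $\min\{1,t\Delta,(1-t)\Delta\}$, and Theorem
\ref{holder} with $z_1=z_2$ gives injectivity. By \eqref{steep},
$$t\Delta\ge\dist(z,\supp\mu),\qquad(1-t)\Delta\ge\dist(z,\supp\nu).$$
The sum of the right sides has a positive lower bound $\delta$ on $K$. Hence
the margin is at least $\min\{1,\e\delta\}$ for $z\in K$ and $\e<t<1-\e$. If
$K$ meets neither support, each right side has a positive lower bound on $K$.
In both cases Theorem \ref{holder} applies with a fixed $\rho$.
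\end{proof}

\subsection{Proof of Theorem \ref{monge}}

Call $E\subset M$ \emph{thin} if $E$ is $(m-1)$-rectifiable and $E\cap A$ is
$(m-2)$-rectifiable for every spacelike set $A$. Subsets and countable unions
of thin sets are thin. We show that mass can split only on a thin set.

For a continuous map $f\colon X\to\R^N$ on a metric space let
$\Tan(f,\omega)$ be the set of all limits
$\lim(f(\omega_j)-f(\omega))/\delta_j$ with $\omega_j\to\omega$ and
$0<\delta_j\to0$. For the inclusion of a subset of $\R^N$ this is the tangent
cone of that subset, as defined in Section \ref{results}.

\begin{lemma}\label{rect}
Let $X$ be separable. Suppose that for every $\omega\in X$ some linear
subspace of codimension $k$ meets $\Tan(f,\omega)$ only in $0$. Then $f(X)$
is $k$-rectifiable.
\end{lemma}

\begin{proof}
Given $\omega$, write the subspace as the kernel of a linear map
$\lambda\colon\R^N\to\R^k$. There is an integer $j\ge1$ such that
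$$|f(\omega')-f(\omega)|\le j\,|\lambda(f(\omega')-f(\omega))|
\quad\text{whenever }d(\omega,\omega')<1/j ,$$
since otherwise the kernel would contain a unit vector of $\Tan(f,\omega)$.
After doubling $j$ we may perturb $\lambda$ to a rational matrix. Now divide
$X$ into countably many sets, on each of which $(\lambda,j)$ is constant and
whose diameter is less than $1/j$. On the image of such a set under $f$, the
map $\lambda$ is injective with Lipschitz inverse.
\end{proof}

\begin{prop}\label{branch}
Let $\pi$ be an optimal coupling of $(\mu,\nu)\in\mathcal P^+_\tau(M)$. The
points at which two rays of $\pi$ start in different directions form a thin
set.
\end{prop}

\begin{proof}
It suffices to consider points $x$ in one chart. Let $X$ be the set of tuples
$\omega=(x,v_1,v_2,y_1,y_2)$ such that $v_1\ne v_2$ and $v_i$ is the initial
direction of a ray from $x$ to $y_i$. Put $f(\omega)=x$. We claim that
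\begin{equation}\label{cone}
\alpha v_1-\beta v_2\notin\Tan(f,\omega)\quad\text{if }\alpha\beta>0 .
\end{equation}
By the symmetry in the two indices we may assume $\alpha,\beta>0$. Suppose
that $\omega^j\to\omega$ and
$x^j=x+\delta_j(\alpha v_1-\beta v_2)+o(\delta_j)$. Follow the first ray of
$\omega$ and the second ray of $\omega^j$ to the points
\begin{align*}
z_1^j&:=\gamma_{v_1}(\alpha\delta_j)=x+\alpha\delta_jv_1+o(\delta_j),\\
z_2^j&:=\gamma_{v_2^j}(\beta\delta_j)=x^j+\beta\delta_jv_2+o(\delta_j)
=z_1^j+o(\delta_j).
\end{align*}
On the way $\tau$ increases by $\alpha\delta_j+o(\delta_j)$ and
$\beta\delta_j+o(\delta_j)$, while $\tau(y_1)>\tau(x)$ and
$\tau(y_2^j)\to\tau(y_2)>\tau(x)$. So for large $j$ the rays pass through
these points with margin $\frac12\min\{\alpha,\beta\}\delta_j$. By Theorem
\ref{holder} the distance between their directions there tends to zero. These
directions converge to $v_1$ and $v_2$, a contradiction. This proves
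\eqref{cone}.

By \eqref{cone}, Lemma \ref{rect} applies to $f$ with the line
$\R(v_1-v_2)$. Hence $f(X)$ is $(m-1)$-rectifiable. Now let $A$ be spacelike.
Being distinct elements of $\cD$, the vectors $v_1,v_2$ span a plane. Every
vector of this plane has the form \eqref{cone} or lies in
$\cC_x\cup-\cC_x$. So Lemma \ref{rect} applies to $f|_{f^{-1}(A)}$ with this
plane, and $f(X)\cap A$ is $(m-2)$-rectifiable.
\end{proof}

\begin{prop}\label{twice}
Let $B\subset M$ satisfy $\ell\le0$ on $B\times B$. The union of the
inextendible causal geodesics which meet $B$ at least twice is thin.
\end{prop}

\begin{proof}
Between two points of $B$ such a geodesic has length zero and crosses a
rational level of $\tau$. Since countable unions are allowed, we may fix
$\rho$ and a compact set $K$ contained in one chart and in one level of
$\tau$, and consider only the geodesics $\gamma_v$ with $(z,v)\in Z$. Here
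$Z\subset\cD_K$ is the set of $(z,v)$ such that a segment with both endpoints
in $B$ passes through $z$ with margin $\rho$ and direction $v$.

For two elements of $Z$, both $U_1^+\cap U_2^-$ and $U_2^+\cap U_1^-$ are
empty by \eqref{meet}. Squaring the two inequalities \eqref{disjoint} and
using $|n_1+n_2|^2=4-|n_1-n_2|^2$ gives
\begin{equation}\label{lip}
r^2|n_1-n_2|^2+2r\,|\langle n_1+n_2,z_1-z_2\rangle|\le|z_1-z_2|^2 .
\end{equation}
Let $G\subset\R^{2m+1}$ be the set of $(z,v,s)$ with $(z,v)\in Z$ and $s$ in
the domain of $\gamma_v$. The map $\Phi(z,v,s):=\gamma_v(s)$ is smooth near
$G$, and we have to show that $\Phi(G)$ is thin.

Let $(z',v',s')$ be tangent to $G$ at $(z,v,s)$. From \eqref{lip}, Lemma
\ref{normal} and the choice of $K$ we get, for some constant $C$,
$$|v'|\le C|z'|,\qquad z'\in W:=n(z,v)^\perp\cap\ker d\tau_z .$$
Since $\LL(v)=0$, Euler's identity gives $\langle n,v\rangle=0$, whereas
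$d\tau(v)=1$. Hence $\dim W=m-2$. The subspace $P:=\{z'\perp W\}$ of
$\R^{2m+1}$ thus has codimension $m-2$, and the tangent vectors in $P$ have
the form $(0,0,s')$. Lemma \ref{rect} with the subspace $P\cap\{s'=0\}$ shows
that $G$, and with it $\Phi(G)$, is $(m-1)$-rectifiable.

Now let $A$ be spacelike and $G_A:=G\cap\Phi^{-1}(A)$. If $(0,0,s')$ is
tangent to $G_A$, its image $s'\dot\gamma_v(s)$ under $d\Phi$ is tangent to
$A$. As $\dot\gamma_v(s)$ is causal and nonzero, $s'=0$. Lemma \ref{rect}
with the subspace $P$ shows that $G_A$, and with it $\Phi(G)\cap A$, is
$(m-2)$-rectifiable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monge}]
If $\ell(y,y')>0$, the geodesic from $y$ to $y'$ given by (F1) is timelike.
So $\ell\le0$ on pairs of points of an achronal set. By continuity of
$\max\{\ell,0\}$ this extends to its closure. Hence Proposition \ref{twice}
applies to $B=\supp\nu$.

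Let $\pi$ be an optimal coupling and $S=\supp\pi$. Let $E$ be the set of
points $x$ for which there are $y_1\ne y_2$ with $(x,y_1),(x,y_2)\in S$. For
such a point choose a ray from $x$ to each $y_i\ne x$. If $x\in\{y_1,y_2\}$,
or if the two rays start in the same direction, then a single causal geodesic
contains $x$ and both points $y_1,y_2\in B$. Otherwise two rays start at $x$
in different directions. By Propositions \ref{twice} and \ref{branch}, $E$ is
thin. Under either of the hypotheses (a) and (b) it is therefore contained in
a $\mu$-null Borel set $E'$.

Let $p_1\colon M\times M\to M$ be the first projection. It maps closed sets
to $\sigma$-compact sets, so $M_0:=p_1(S)\setminus E'$ is a Borel set of full
$\mu$-measure. For $x\in M_0$ let $F(x)$ be the only point with
$(x,F(x))\in S$, and put $F(x)=x$ elsewhere. For closed $Y\subset M$,
$$M_0\cap F^{-1}(Y)=M_0\cap p_1\big(S\cap(M\times Y)\big).$$
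Hence $F$ is Borel. Since $\pi$ is concentrated on its graph,
$\pi=(\id,F)_\sharp\mu$.

Finally, the mean of two optimal couplings is optimal, and so it is
concentrated on the graph of a Borel map $F$. Then both couplings are
concentrated on this graph, and both equal $(\id,F)_\sharp\mu$.
\end{proof}

\end{document}
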